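\documentclass[12pt]{article}
\usepackage{times}
\usepackage{amsmath,amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Perv}{\mathrm{Perv}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Mb}{\overline{M}(X)}
\newcommand{\Db}{\overline{D}{}^b_c(X,\Lambda)}
\newcommand{\Pb}{\overline{\Perv}(X)}
\newcommand{\head}[1]{\par\bigskip\noindent{\it #1.}\ }

\begin{document}
\title{A Fiber Functor for Multipliers on Abelian Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

We work over an algebraically closed field $k$ which has characteristic zero or is algebraic over a finite field. Coefficients lie in $\Lambda=\overline\Q_l$, with $l$ invertible in $k$. Weissauer \cite{W1} showed that the semisimple multipliers on an abelian variety over $k$ form a super-Tannakian category. We give a short proof of this by writing down a fiber functor: the cohomology of the cup product with any nonzero class of degree one.

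\head{Notations}
For a projective variety $X$ over $k$ we write $\Perv(X)\subset D^b_c(X,\Lambda)$ for the perverse sheaves and $D$ for Verdier duality. The full subcategory $P(X)$ consists of the finite direct sums of pure perverse sheaves. As in \cite{W1}, these come from Weil sheaves in positive characteristic and are of geometric origin in characteristic zero. Tensor categories and tensor functors are $\Lambda$-linear and symmetric monoidal. Graded vector spaces and complexes carry the usual sign rule.

Besides proper base change and the K\"unneth formula, we use the following facts from \cite[4.2.4, 5.3, 5.4, 6.2]{BBD} and \cite{KW}.
\begin{itemize}
\item[(a)] {\it Decomposition theorem.} The objects of $P(X)$ are semisimple. The categories $P(-)$ are stable under direct summands, $D$ and $\boxtimes$. If $f:X\to Y$ is proper and $K\in P(X)$, then $Rf_*K$ is a direct sum of shifts of objects of $P(Y)$.
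\item[(b)] {\it Amplitude.} If $K$ is perverse, then $H^\nu(X,K)=0$ for $|\nu|>\dim X$.
\item[(c)] {\it Duality.} For all complexes $K,L$ one has $\Hom(K,L)\cong H^0(X,K\otimes DL)^*$.
\end{itemize}

\head{Abelian varieties}
From now on $X$ is an abelian variety of dimension $g\geq 1$, with addition $a$ and projections $p_1,p_2:X\times X\to X$. Let $T_x$ be the translation by $x\in X(k)$, and $\delta_x$ the skyscraper sheaf at $x$. The convolution
$$K*L=Ra_*(K\boxtimes L)$$
makes $D^b_c(X,\Lambda)$ a tensor category with unit $\delta_0$, the constraints being induced by those of $\otimes$. Put $K^\vee=(-\id_X)^*DK$. Since $a$ is proper, $(K*L)^\vee\cong K^\vee*L^\vee$.

Recall that $H^\bullet(X,\Lambda)$ is the exterior algebra on the $2g$-dimensional space $H^1(X,\Lambda)$, that $\pi_1(X)$ is abelian, and that $a$ induces the addition on $\pi_1(X\times X)=\pi_1(X)\times\pi_1(X)$; see \cite[\S 15]{Mi} and \cite[\S 18]{Mu}. Classes $\eta\in H^1(X,\Lambda)$ and local systems $E$ of rank one are additive, respectively multiplicative, characters of $\pi_1(X)$. Hence
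\begin{equation}\label{prim}
a^*\eta=p_1^*\eta+p_2^*\eta\ ,\qquad a^*E\cong E\boxtimes E\ .
\end{equation}

\head{Translation-invariant complexes}
A complex $K$ is translation-invariant, or briefly {\it invariant}, if $T_x^*K\cong K$ for all $x\in X(k)$. Its cohomology sheaves are then lisse, since they are lisse on a dense open set and on all its translates. So its simple perverse constituents have the form $E[g]$ with $E$ of rank one. Conversely, each such $E[g]$ is invariant by (\ref{prim}). We need the well-known fact that
\begin{equation}\label{van}
H^\bullet(X,E)=0\quad\mbox{if $E$ is nontrivial of rank one.}
\end{equation}
Indeed, (\ref{prim}) and the automorphism $(x,y)\mapsto(x+y,y)$ of $X\times X$ give a graded isomorphism $H^\bullet(X,E)^{\otimes2}\cong H^\bullet(X,E)\otimes H^\bullet(X,\Lambda)$. If $H^\bullet(X,E)$ is nonzero with lowest degree $m$, then $2m=m$. Thus $E$ has a nonzero global section and is trivial.

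\head{Multipliers}
We recall the definitions of \cite{W1}. Let $T(X)\subset\Perv(X)$ be the Serre subcategory generated by the simple invariant perverse sheaves. Let $\Db$ be the Verdier quotient of $D^b_c(X,\Lambda)$ by the complexes whose perverse cohomology lies in $T(X)$. These complexes form an ideal for convolution, because $T_x^*(K*L)\cong T_x^*K*L$. So the quotient functor $q$ is a tensor functor. The perverse $t$-structure descends to $\Db$, and its heart is the Serre quotient $\Pb=\Perv(X)/T(X)$. This holds for any Serre subcategory of a heart \cite[prop.~3.6.1]{GaL}.

\bigskip\noindent
{\bf Definition.} {\it A multiplier is a perverse sheaf $K$ such that $q(K*L)$ lies in $\Pb$ for every perverse sheaf $L$. We write $M(X)$ for the category of multipliers in $P(X)$, and $\Mb$ for the full subcategory of $\Db$ of objects isomorphic to their images.}

\bigskip
Sums and summands of multipliers are multipliers. If $K$ is a multiplier, so is $K^\vee$, since $K^\vee*L\cong(K*L^\vee)^\vee$ and since $\vee$ preserves $\Perv(X)$ and $T(X)$.

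Call a perverse sheaf {\it reduced} if it has no invariant constituent. By the construction of a Serre quotient,
\begin{equation}\label{hom}
\Hom(K,L)\ \stackrel{\sim}{\longrightarrow}\ \Hom(qK,qL)\quad\mbox{for reduced $K$ and $L$.}
\end{equation}
Hence $\Mb$ is a semisimple abelian category. Its simple objects are the simple reduced objects of $M(X)$, among them $\delta_0$, and their endomorphisms are scalars.

\bigskip
Fix a class $\eta\neq0$ in $H^1(X,\Lambda)$. Since $\eta\cup\eta=0$, the map $d(u)=\eta\cup u$ turns $H^\bullet(X,K)$ into a complex of finite dimensional vector spaces, functorially in $K\in D^b_c(X,\Lambda)$. We denote its cohomology by
$$\omega^\nu(K)\ =\ \frac{\ker\bigl(d:H^\nu(X,K)\to H^{\nu+1}(X,K)\bigr)}{\eta\cup H^{\nu-1}(X,K)}\ .$$

\bigskip\noindent
{\bf Theorem.} {\it Under convolution $\Mb$ is a semisimple rigid tensor category, and $\omega^0$ induces a fiber functor on it. Hence there is an equivalence of tensor categories
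$$\Mb\ \simeq\ \Rep(G)\ ,$$
where $G$ is a projective limit of reductive algebraic groups over $\Lambda$. In particular $\Mb$ is super-Tannakian and equivalent to $\Rep(G,\varepsilon)$, with $G$ purely even and $\varepsilon=1$.}

\bigskip
The last assertion contains the theorem of \cite{W1}. The proof outlined there takes rigidity from \cite[2.6]{BN} and obtains a super fiber functor from Deligne's theorem on tensor categories of moderate growth \cite{De}. That one gets ordinary groups is known from later work \cite{KrW,W3,Kr,FFK}, which goes further and treats all perverse sheaves, modulo those of Euler characteristic zero. There the fiber functors on finitely generated subcategories are cohomology groups with a generic character twist. They rest on the generic vanishing theorem, for which see also \cite{Sch,BSS}. The proof below needs neither Deligne's theorem nor generic vanishing, and it assumes no rigidity statement. It is the same in all characteristics and treats all of $\Mb$ at once.

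Several of its ideas come from elsewhere. The complex $(H^\bullet(X,K),d)$ is the topological form of the derivative complex of Green and Lazarsfeld \cite{GrL}; compare the linearity theorem in \cite{BSS}. The cohomology of an odd operator of square zero is used as a tensor functor by Duflo and Serganova \cite{DS}. We know of no earlier use of it as a fiber functor for convolution. Bounding degrees by means of convolution powers, as in step 2, is an idea of Kr\"amer and Weissauer \cite{KrW}. Step 3 is the argument of \cite{W1}, with the formula taken there from \cite{BN} proved anew. Testing rigidity on cohomology, as in step 4, goes back to \cite{GaL,BN,Kr}; taking a trace spares us the identification of the induced maps. The trace identity also appears in \cite{EP}, where rigidity is deduced from a growth condition. For yet another approach to rigidity see \cite{W2}.

\head{Proof of the theorem}
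We proceed in four steps.

\medskip\noindent
{\bf 1)} {\it $\omega^\bullet$ is a tensor functor from $D^b_c(X,\Lambda)$ to graded vector spaces. It vanishes on all shifts of simple invariant perverse sheaves.}

\medskip
The K\"unneth isomorphism
$$H^\bullet(X,K)\otimes H^\bullet(X,L)\ \cong\ H^\bullet(X\times X,K\boxtimes L)\ =\ H^\bullet(X,K*L)$$
sends $u\otimes v$ to $p_1^*u\cup p_2^*v$. It respects the constraints, as the cup product is associative, unital and graded commutative. Multiplication by $\eta$ on the right is multiplication by $a^*\eta$ in the middle. By (\ref{prim}), on the left it is
$$u\otimes v\ \longmapsto\ du\otimes v+(-1)^{\deg u}\,u\otimes dv\ .$$
So $K\mapsto(H^\bullet(X,K),d)$ is a tensor functor to complexes of vector spaces. Over a field, passing to cohomology is a tensor functor too. This gives the first claim.

For the second, let $E$ be a local system of rank one. If $E$ is nontrivial, its complex is zero by (\ref{van}). If $E$ is trivial, its complex is an exterior algebra with multiplication by the nonzero vector $\eta$, and this is exact. A shift only changes the grading and the sign of $d$.

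\medskip\noindent
{\bf 2)} {\it $\Mb$ is stable under convolution, and $\omega^0$ induces a tensor functor $\omega$ from $\Mb$ to finite dimensional vector spaces.}

\medskip
Let ${\cal C}\subset D^b_c(X,\Lambda)$ be the full subcategory of complexes $A\cong K\oplus N$, where $K\in M(X)$ is reduced and $N$ is a sum of shifts of simple invariant objects of $P(X)$. It contains $M(X)$. We have $qA\cong qK$, and $\omega^\bullet(A)\cong\omega^\bullet(K)$ by step 1.

Let $A'\cong K'\oplus N'$ be a second object of ${\cal C}$. By (a), $A*A'$ is a sum of shifts of simple objects of $P(X)$. Since $q(A*A')\cong q(K*K')$ lies in $\Pb$, all summands with a nonzero shift are invariant. The non-invariant summands therefore add up to a reduced object $K''$ of $P(X)$. It is a multiplier, because $qK''\cong qK*qK'$. Thus ${\cal C}$ and $\Mb$ are stable under convolution.

By (b), $\omega^\nu$ vanishes on ${\cal C}$ for $|\nu|>g$. Suppose that $A\in{\cal C}$ and $\omega^\nu(A)\neq0$. Then for all $n\geq1$ step 1 gives
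$$0\ \neq\ \omega^\nu(A)^{\otimes n}\ \subset\ \omega^{n\nu}(A^{*n})\ .$$
As $A^{*n}\in{\cal C}$, we get $|n\nu|\leq g$ for all $n$, so $\nu=0$. Hence $\omega^\bullet=\omega^0$ on ${\cal C}$, and this is a tensor functor to ordinary vector spaces.

Finally, for a morphism $f:A\to A'$ in ${\cal C}$, both $q(f)$ and $\omega^0(f)$ depend only on the component $K\to K'$ of $f$. So by (\ref{hom}) the essentially surjective tensor functor $q:{\cal C}\to\Mb$ is full, and $q(f)=0$ implies $\omega^0(f)=0$. Therefore $\omega^0$ descends to a functor $\omega$ on $\Mb$. The K\"unneth isomorphisms make $\omega$ a tensor functor, since all morphisms and constraints of $\Mb$ come from ${\cal C}$.

\medskip\noindent
{\bf 3)} {\it If $K\in M(X)$ is simple and reduced, then $\delta_0$ is a direct summand of $K*K^\vee$.}

\medskip
The dual $K^\vee\in M(X)$ is again simple and reduced. By step 2 we can write $K*K^\vee\cong L\oplus N$, where $L$ is semisimple perverse and $N$ has lisse cohomology sheaves. For $x\in X(k)$, adjunction, base change to the fiber $a^{-1}(x)=\{(y,x-y)\}$ and (c) give
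\begin{align*}
\Hom(K*K^\vee,\delta_x)\ &\cong\ \bigl({\cal H}^0(K*K^\vee)_x\bigr)^*\\
&\cong\ H^0\bigl(X,K\otimes D(T_{-x}^*K)\bigr)^*\ \cong\ \Hom(K,T_{-x}^*K)\ .
\end{align*}
Since $K$ is simple and not invariant, the last group vanishes for some $x$. So the lisse sheaf ${\cal H}^0(N)$ has a zero stalk, and hence is zero. Taking $x=0$ we now find $\Hom(L,\delta_0)\cong\End(K)\neq0$. As $L$ is semisimple, $\delta_0$ is a summand of $L$.

\medskip\noindent
{\bf 4)} {\it Every simple object $K$ of $\Mb$ has the dual $K^\vee$, and $\omega(K)\neq0$.}

\medskip
By step 3 there are morphisms $c:\delta_0\to K*K^\vee$ and $r:K*K^\vee\to\delta_0$ with $r\circ c=\id$. Let $e:K^\vee*K\to\delta_0$ be the composite of the commutativity constraint with $r$. Since $K$ and $K^\vee$ are simple, there are scalars $\lambda,\mu$ with
$$(\id_K*e)\circ(c*\id_K)=\lambda\cdot\id_K\ ,\qquad
(e*\id_{K^\vee})\circ(\id_{K^\vee}*c)=\mu\cdot\id_{K^\vee}\ .$$
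Put $V=\omega(K)$ and $W=\omega(K^\vee)$. Then $\omega(c)$ is a tensor $\sum_i v_i\otimes w_i$, and $\omega(r)$ is a bilinear form on $V\times W$ with $\sum_i\langle v_i,w_i\rangle=1$. Applying $\omega$ to the two equations, we obtain
$$\sum_i\langle v,w_i\rangle\,v_i=\lambda v\ ,\qquad
\sum_i\langle v_i,w\rangle\,w_i=\mu w\qquad(v\in V,\ w\in W)\ .$$
The trace of the first identity reads $1=\lambda\dim V$. Thus $\lambda\neq0$ and $V\neq0$. Moreover
$$\lambda\langle v,w\rangle=\sum_i\langle v,w_i\rangle\langle v_i,w\rangle=\mu\langle v,w\rangle\ ,$$
and the form is not zero, so $\lambda=\mu$. Hence the coevaluation $c$ and the evaluation $\lambda^{-1}e$ satisfy both identities required of a dual.

\medskip
Direct sums of objects with duals have duals. So $\Mb$ is a rigid semisimple abelian tensor category with $\End(\delta_0)=\Lambda$. The tensor functor $\omega$ is exact by semisimplicity, and it is faithful because it kills no simple object. Classical Tannaka duality \cite[thm.~2.11]{DM} states that a rigid abelian tensor category with $\End(1)=\Lambda$ and an exact faithful tensor functor $\omega$ to finite dimensional $\Lambda$-vector spaces is equivalent to $\Rep(G)$, for the affine group scheme $G=\mathrm{Aut}^\otimes(\omega)$. This group is the projective limit of its algebraic quotients \cite[cor.~2.7]{DM}. They are reductive, since their representations are semisimple. $\quad\square$

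\head{Curves}
A complex and its cohomology have the same Euler characteristic, so $\dim\omega(K)=\chi(X,K)$ for $K\in M(X)$. As an illustration let $C$ be a smooth projective curve of genus $g\geq2$, embedded in its Jacobian $X$. Then $\delta_C=\Lambda_C[1]$ is a multiplier by \cite{BN}. Its complex is
$$H^0(C,\Lambda)\ \stackrel{\eta}{\longrightarrow}\ H^1(C,\Lambda)\ \stackrel{\eta}{\longrightarrow}\ H^2(C,\Lambda)\ ,$$
in degrees $-1,0,1$. Hence $\omega(\delta_C)=\eta^\perp/\Lambda\eta$, where $\perp$ refers to the intersection form. This is an explicit model for the space of the $(2g-2)$-dimensional standard representation which occurs in \cite{BN,W1}.

\end{document}
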